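\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bn}{\mathbf n}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bh}{\mathbf h}
\newcommand{\bt}{\mathbf t}
\newcommand{\be}{\mathbf e}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bzeta}{\boldsymbol\zeta}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Semigroup Well-posedness for a Linearized,\\ Compressible Fluid Coupled to an Elastic Plate}
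\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a viscous, compressible fluid, linearized about an ambient flow $\bU$, in a convex cavity whose wall contains a clamped plate. Avalos, Geredeli and Webster showed that these dynamics generate a $C_0$-semigroup on the finite energy space. Their proof of maximality solves three nested problems, for the pressure, the fluid velocity and the plate. We replace all three by one application of the Riesz representation theorem, in the manner of J.-L.~Lions. The resolvent system is coercive in all its unknowns at once, provided that the pressure equation is tested only with smooth functions. No solvability theory for the transport equation, elliptic regularity or large resolvent parameter is needed. We also prove the Green identity for rough pressures on which dissipativity rests. The theorem is obtained with the original generator domain and growth estimate, and for Lipschitz $\bU$ in place of $\bU\in\mathbf H^3(\cO)$.
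\end{abstract}

\section{Introduction}

This work concerns the small oscillations of a viscous gas which fills a cavity and interacts with a flexible portion of the wall. Models of this kind arise in aeroelasticity, where the gas is already in motion and the equations are linearized about an ambient field $\bU$. Chueshov \cite{Chu} treated the case $\bU=\mathbf 0$ by a Galerkin method. For $\bU\ne\mathbf 0$ the pressure equation contains the term $\bU\cdot\nabla p$, which is unbounded on the energy space and is not controlled by the viscous dissipation. Semigroup well-posedness in this case is the main theorem of Avalos, Geredeli and Webster \cite[Theorem 3.1]{AGW}, our primary reference.

We give a shorter proof of that theorem. Like \cite{AGW}, we use the Lumer-Phillips theorem. The difference lies in the range condition, for which we do not eliminate the pressure or separate the fluid from the plate. When the unknowns are kept together, the coupling terms drop out of the real part of the resolvent form, and what remains is coercive. The form is unbounded because of $\bU\cdot\nabla p$, so the Lax-Milgram theorem does not apply. It is, however, bounded in the unknown for each fixed test function with smooth pressure component, and this is enough to produce a solution.

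Section \ref{model} describes the model, and Section \ref{results} defines the generator and states the results. Section \ref{review} compares the argument with earlier work. The proof occupies Section \ref{proof}, apart from one integration by parts formula, which is proved in the Appendix.

\subsection{Notation}

Functions are complex valued, except for $\bU$; the proofs hold unchanged for real scalars. Boldface marks vector fields and their spaces. We write $(\cdot,\cdot)_D$ and $\|\cdot\|_D$ for the inner product and norm of $L^2(D)$, and omit the subscript when $D$ is the fluid domain $\cO$. Inner products and duality pairings $\langle\cdot,\cdot\rangle$ are antilinear in the second entry. The trace on $\partial\cO$ is denoted by $\gamma$, and $\cD(\cO)=C_0^\infty(\cO)$.

\section{PDE Model}\label{model}

Let $\cO\subset\{x_3<0\}\subset\mathbb R^3$ be a bounded, convex (hence Lipschitz) domain with outward unit normal $\bn$. The plate occupies a Lipschitz domain $\Omega$ of the plane $\{x_3=0\}$, with $\Omega\subset\partial\cO$, so that $\bn=\be_3$ on $\Omega$. The rigid wall is $S=\partial\cO\setminus\overline\Omega$. The pressure $p$, fluid velocity $\bu$ and plate displacement $w$ satisfy, for $t>0$,
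\begin{align}
&\left\{\begin{array}{ll}
p_t+\bU\cdot\nabla p+\dv\bu=0&\text{in }\cO,\\
\bu_t+\bU\cdot\nabla\bu-\dv\sigma(\bu)+\eta\bu+\nabla p=\mathbf 0&\text{in }\cO,\\
(\sigma(\bu)\bn-p\bn)\cdot\btau=0&\text{on }\partial\cO,\\
\bu\cdot\bn=0\ \text{ on }S,\qquad \bu\cdot\bn=w_t&\text{on }\Omega,
\end{array}\right.\label{fluid}\\[1mm]
&\left\{\begin{array}{ll}
w_{tt}+\Delta^2w+[2\nu\partial_{x_3}u_3+\lambda\dv\bu-p]_\Omega=0&\text{in }\Omega,\\
w=0,\quad\nabla w=\mathbf 0&\text{on }\partial\Omega,
\end{array}\right.\label{plate}\\[1mm]
&\quad[p(0),\bu(0),w(0),w_t(0)]=[p_0,\bu_0,w_0,w_1].\label{ic}
\end{align}
Here $\nu>0$, $\lambda\ge0$, $\eta>0$, and
\[
\sigma(\bu)=2\nu\epsilon(\bu)+\lambda(\dv\bu)I_3,\qquad \epsilon(\bu)=\tfrac12(\nabla\bu+\nabla\bu^T).
\]
The field $\btau$ ranges over
\[
TH^{1/2}(\partial\cO)=\{\btau\in\mathbf H^{1/2}(\partial\cO):\btau\cdot\bn=0\}.
\]
Our only assumption on the ambient flow is
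\begin{equation}\label{U}
\bU\in\mathbf W^{1,\infty}(\cO),\qquad \bU\cdot\bn=0\ \text{ on }\partial\cO.
\end{equation}
As $\cO$ is convex, $\bU$ is Lipschitz on $\overline\cO$. In \cite{AGW} the field is tangential and belongs to $\mathbf H^3(\cO)$, which implies \eqref{U} by Sobolev embedding. For $p\in L^2(\cO)$, the distribution $\bU\cdot\nabla p$ is defined by
\[
\langle\bU\cdot\nabla p,q\rangle=-(p,\dv(q\bU)),\qquad q\in\cD(\cO).
\]

Besides elementary Sobolev space theory, we use three classical facts.
\begin{enumerate}
\item[(F1)] \emph{Traces} \cite[Chapter 3]{Mc}. The map $\gamma:\mathbf H^1(\cO)\to\mathbf H^{1/2}(\partial\cO)$ is bounded and onto, with kernel $\mathbf H_0^1(\cO)$. Extension by zero, $z\mapsto\tilde z$, is bounded from $H_0^2(\Omega)$ into $H^1(\partial\cO)\subset H^{1/2}(\partial\cO)$. (The last assertion is clear for $z\in\cD(\Omega)$, and follows in general by density.)
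\item[(F2)] \emph{Korn's inequality} \cite{Nitsche}. For all $\bu\in\mathbf H^1(\cO)$, $\|\bu\|_{\mathbf H^1(\cO)}^2\le C(\|\bu\|^2+\|\epsilon(\bu)\|^2)$.
\item[(F3)] \emph{The Lumer-Phillips theorem} \cite[Chapter 1, Theorems 4.3 and 4.6]{Pazy}. Let $L$ be a linear operator in a Hilbert space, with $\re(L\by,\by)\le0$ on $D(L)$ and with $\mu I-L$ onto for some $\mu>0$. Then $L$ is densely defined and generates a $C_0$-semigroup of contractions.
\end{enumerate}

\section{Main Results}\label{results}

The finite energy space is
\[
\cH=L^2(\cO)\times\mathbf L^2(\cO)\times H_0^2(\Omega)\times L^2(\Omega),\qquad
\|[p,\bu,w,v]\|_\cH^2=\|p\|^2+\|\bu\|^2+\|\Delta w\|_\Omega^2+\|v\|_\Omega^2 .
\]

We first recall the meaning of the boundary stresses. Suppose that $p\in L^2(\cO)$, $\bu\in\mathbf H^1(\cO)$ and $\dv\sigma(\bu)-\nabla p\in\mathbf L^2(\cO)$. The traction $\bt=\sigma(\bu)\bn-p\bn\in\mathbf H^{-1/2}(\partial\cO)$ is defined by
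\begin{equation}\label{traction}
\langle\bt,\gamma\bpsi\rangle=(\dv\sigma(\bu)-\nabla p,\bpsi)+(\sigma(\bu),\epsilon(\bpsi))-(p,\dv\bpsi),\qquad\bpsi\in\mathbf H^1(\cO).
\end{equation}
This is legitimate by (F1), since the right side vanishes on $\mathbf H_0^1(\cO)$. The bracket in \eqref{plate} is the normal component of $\bt$ on $\Omega$, namely the element $N\in H^{-2}(\Omega)$ given by
\begin{equation}\label{N}
\langle N,z\rangle=\langle\bt,\tilde z\be_3\rangle,\qquad z\in H_0^2(\Omega).
\end{equation}
Its three terms need not have separate traces, and \eqref{N} is the sense in which the bracket is used in \cite{AGW}.

With $\by=[p,\bu,w,v]$ and $v=w_t$, the system \eqref{fluid}--\eqref{plate} becomes $\by'=\cA\by$, where
\begin{equation}\label{A}
\cA\begin{bmatrix}p\\ \bu\\ w\\ v\end{bmatrix}
=\begin{bmatrix}-\bU\cdot\nabla p-\dv\bu\\ \dv\sigma(\bu)-\nabla p-\eta\bu-\bU\cdot\nabla\bu\\ v\\ -\Delta^2w-N\end{bmatrix}.
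\end{equation}
The domain is that of \cite{AGW}. It consists of all $\by\in L^2(\cO)\times\mathbf H^1(\cO)\times H_0^2(\Omega)\times H_0^2(\Omega)$ such that
\begin{enumerate}
\item[(A.i)] $\bU\cdot\nabla p\in L^2(\cO)$;
\item[(A.ii)] $\dv\sigma(\bu)-\nabla p\in\mathbf L^2(\cO)$;
\item[(A.iii)] $\Delta^2w+N\in L^2(\Omega)$;
\item[(A.iv)] $\langle\bt,\btau\rangle=0$ for all $\btau\in TH^{1/2}(\partial\cO)$;
\item[(A.v)] $\bu=\bmu_0+\bmu_1$, where $\bmu_0,\bmu_1\in\mathbf H^1(\cO)$, $\gamma\bmu_0\cdot\bn=0$ and $\gamma\bmu_1=\tilde v\be_3$.
\end{enumerate}

\begin{theorem}\label{main}
Assume \eqref{U}, and set $\omega=\frac12\|(\dv\bU)^+\|_\infty$. Then $\cA:D(\cA)\subset\cH\to\cH$ generates a $C_0$-semigroup on $\cH$, and
\[
\|e^{\cA t}\|_{\mathcal L(\cH)}\le e^{\omega t}\le\exp\Big(\frac t2\|\dv\bU\|_\infty\Big),\qquad t\ge0.
\]
Hence \eqref{fluid}--\eqref{ic} is well-posed in the sense of mild solutions for data in $\cH$, and data in $D(\cA)$ give solutions in $C([0,\infty);D(\cA))\cap C^1([0,\infty);\cH)$.
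\end{theorem}

The proof also gives the energy balance of \cite{AGW}. Put $\mathcal E(\by)=\frac12\|\by\|_\cH^2$ and
\[
a(\bu,\bpsi)=(\sigma(\bu),\epsilon(\bpsi))+\eta(\bu,\bpsi),\qquad\text{so that}\qquad a(\bu,\bu)\ge2\nu\|\epsilon(\bu)\|^2.
\]

\begin{lemma}\label{energy}
Let $\by_0\in\cH$ and $\by(t)=e^{\cA t}\by_0$. Then for every $t>0$ we have $\bu\in L^2(0,t;\mathbf H^1(\cO))$ and
\[
\mathcal E(\by(t))+\int_0^ta(\bu,\bu)\,ds=\mathcal E(\by_0)+\frac12\int_0^t\!\!\int_\cO(\dv\bU)(|p|^2+|\bu|^2)\,d\bx\,ds.
\]
\end{lemma}

\section{Discussion of Main Results in Relation to the Literature}\label{review}

Theorem \ref{main}, for $\bU\in\mathbf H^3(\cO)$, is due to Avalos, Geredeli and Webster. Their proof of the range condition has three stages, each requiring a large resolvent parameter.
\begin{itemize}
\item A stationary transport equation is solved for the pressure, following Beir\~ao da Veiga \cite{dV}. This uses a vanishing viscosity limit, $H^2$ regularity on convex domains and a multiplier estimate, and is the source of the $\mathbf H^3$ hypothesis.
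\item The pressure solution map is inserted in a Lax-Milgram problem for the fluid velocity.
\item The resulting fluid solution map is inserted in a second Lax-Milgram problem for the plate.
\end{itemize}
Section \ref{max} takes the place of all three, and uses no result of \cite{AGW}.

Later papers treat related models. The transport stage and the fluid solution map are retained in \cite{AGW2}, where the coupling involves a material derivative, and in \cite{AE}, on a fluid-fluid interaction. Geredeli \cite{G} studies a material derivative model on curvilinear polyhedra, for small $\bU$ under weaker interior regularity hypotheses. There the Lax-Milgram steps are replaced by a proof of closedness, an identification of the adjoint and an inverse estimate. None of these is needed here. For an incompressible fluid without ambient flow, \cite{AGKL} solves for the fluid and plate simultaneously, through an inf-sup condition.

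The tools we use are classical, and our contribution is the way they are combined. Test pairs with matching normal velocities appear in the weak formulation of \cite{Chu} and in the stationary analysis of \cite[Section 6]{AGW}. The representation argument of Section \ref{max} is J.-L.~Lions' extension of the Lax-Milgram theorem \cite[Chapter III]{Lions}; see also \cite{ACE}. We include its short proof.

Dissipativity, here as in \cite{AGW}, requires a Green identity for pressures known only to satisfy $p\in L^2(\cO)$ and $\bU\cdot\nabla p\in L^2(\cO)$. In \cite{AGW} it is attributed to Green's theorem. Since such $p$ need not have a boundary trace, we supply the approximation argument in the Appendix. Identities of this type are known; see \cite{GS,NNP}. Our proof is Friedrichs' commutator estimate \cite{F}, applied with a mollifier that samples only interior points, an idea found in \cite{BL,EG}. Convexity lets us write that mollifier as a single formula.

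\section{The Proof of Theorem \ref{main}}\label{proof}

We treat the fluid and plate velocities as one variable, in the Hilbert space
\[
\bV=\{[\bpsi,z]\in\mathbf H^1(\cO)\times H_0^2(\Omega):\ \gamma\bpsi\cdot\bn=\tilde z\}.
\]
Since $\tilde z\be_3\cdot\bn=\tilde z$, a pair $[\bpsi,z]$ lies in $\bV$ exactly when $\gamma\bpsi-\tilde z\be_3\in TH^{1/2}(\partial\cO)$. By (F1), therefore, (A.v) is equivalent to $[\bu,v]\in\bV$, and
\begin{equation}\label{traces}
\{[\gamma\bpsi,z]:[\bpsi,z]\in\bV\}=\{[\btau+\tilde z\be_3,z]:\btau\in TH^{1/2}(\partial\cO),\ z\in H_0^2(\Omega)\}.
\end{equation}
The following weak form of $\cA$ serves for both dissipativity and maximality.

\begin{lemma}\label{weak}
Let $p\in L^2(\cO)$, $[\bu,v]\in\bV$, $w\in H_0^2(\Omega)$ and $[g,\bh,k]\in L^2(\cO)\times\mathbf L^2(\cO)\times L^2(\Omega)$. Then $\by=[p,\bu,w,v]$ belongs to $D(\cA)$, with $\cA\by=[g,\bh,v,k]$, if and only if
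\begin{gather}
g+\bU\cdot\nabla p+\dv\bu=0\quad\text{in }\cD'(\cO),\label{w1}\\
(\bh+\bU\cdot\nabla\bu,\bpsi)+a(\bu,\bpsi)-(p,\dv\bpsi)+(\Delta w,\Delta z)_\Omega+(k,z)_\Omega=0\quad\text{for all }[\bpsi,z]\in\bV.\label{w2}
\end{gather}
\end{lemma}

\begin{proof}
Equation \eqref{w1} amounts to (A.i) and the first row of \eqref{A}. Restricted to $\bpsi\in[\cD(\cO)]^3$ and $z=0$, equation \eqref{w2} reads
\[
\dv\sigma(\bu)-\nabla p=\bh+\bU\cdot\nabla\bu+\eta\bu,
\]
which amounts to (A.ii) and the second row. When this holds, \eqref{traction} turns \eqref{w2} into
\[
\langle\bt,\gamma\bpsi\rangle+(\Delta w,\Delta z)_\Omega+(k,z)_\Omega=0\quad\text{for all }[\bpsi,z]\in\bV.
\]
By \eqref{traces} and \eqref{N}, this is equivalent to (A.iv) together with $N+\Delta^2w+k=0$. The last equation amounts to (A.iii) and the fourth row.
\end{proof}

We shall also use the identity
\begin{equation}\label{green}
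\re(\bU\cdot\nabla f,f)=-\frac12\int_\cO(\dv\bU)|f|^2\,d\bx .
\end{equation}
For $f\in H^1(\cO)$ it is the divergence theorem applied to $|f|^2\bU$, since $\bU\cdot\bn=0$. Lemma \ref{rough} of the Appendix extends it to every $f\in L^2(\cO)$ with $\bU\cdot\nabla f\in L^2(\cO)$.

\subsection{Dissipativity}

Let $\by=[p,\bu,w,v]\in D(\cA)$. Multiply \eqref{w1} by $\overline p$ and integrate, and take $[\bpsi,z]=[\bu,v]$ in \eqref{w2}. This gives
\begin{align*}
(\cA\by,\by)_\cH={}&-(\bU\cdot\nabla p,p)-(\bU\cdot\nabla\bu,\bu)-a(\bu,\bu)\\
&+\big[(p,\dv\bu)-(\dv\bu,p)\big]+\big[(\Delta v,\Delta w)_\Omega-(\Delta w,\Delta v)_\Omega\big].
\end{align*}
Both brackets are purely imaginary. Applying \eqref{green} to $p$ and to the components of $\bu$, we obtain
\begin{equation}\label{diss}
\re(\cA\by,\by)_\cH=-a(\bu,\bu)+\frac12\int_\cO(\dv\bU)(|p|^2+|\bu|^2)\,d\bx\le\omega\|\by\|_\cH^2 .
\end{equation}
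Thus $\cA-\omega I$ is dissipative.

\subsection{Maximality}\label{max}

Fix any $\xi>\omega$ and $\by^*=[p^*,\bu^*,w^*,v^*]\in\cH$. We seek $\by\in D(\cA)$ with $\cA\by=\xi\by-\by^*$. The third row of this equation holds if we set
\begin{equation}\label{w}
w=\xi^{-1}(v+w^*).
\end{equation}
The remaining unknown $\Phi=[p,\bu,v]$ and the test function $\Psi=[q,\bpsi,z]$ are taken, respectively, in
\[
X=L^2(\cO)\times\bV\qquad\text{and}\qquad X_0=\cD(\cO)\times\bV\subset X.
\]
Here $X$ is a Hilbert space with norm $\|\Psi\|_X^2=\|q\|^2+\|\bpsi\|_{\mathbf H^1(\cO)}^2+\|\Delta z\|_\Omega^2$. Define
\begin{align*}
B(\Phi,\Psi)={}&\xi\big[(p,q)+(\bu,\bpsi)+(v,z)_\Omega\big]+\xi^{-1}(\Delta v,\Delta z)_\Omega+a(\bu,\bpsi)\\
&-(p,\dv(q\bU))+(\bU\cdot\nabla\bu,\bpsi)+\big[(\dv\bu,q)-(p,\dv\bpsi)\big],\\[1mm]
\ell(\Psi)={}&(p^*,q)+(\bu^*,\bpsi)+(v^*,z)_\Omega-\xi^{-1}(\Delta w^*,\Delta z)_\Omega .
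\end{align*}
It suffices to find $\Phi\in X$ such that
\begin{equation}\label{var}
B(\Phi,\Psi)=\ell(\Psi)\quad\text{for all }\Psi\in X_0.
\end{equation}
Indeed, the choices $\Psi=[q,\mathbf 0,0]$ and $\Psi=[0,\bpsi,z]$ then give \eqref{w1} and \eqref{w2}, with $w$ as in \eqref{w} and
\[
[g,\bh,k]=[\xi p-p^*,\ \xi\bu-\bu^*,\ \xi v-v^*].
\]
Lemma \ref{weak} yields $\by\in D(\cA)$ and $\cA\by=\xi\by-\by^*$.

To solve \eqref{var}, take $\Phi=\Psi\in X_0$. The last bracket in $B$ is then purely imaginary, and $-(q,\dv(q\bU))=(\bU\cdot\nabla q,q)$. The elementary $H^1$ case of \eqref{green} and Korn's inequality give, for some $c>0$,
\begin{equation}\label{coercive}
\re B(\Psi,\Psi)\ge(\xi-\omega)\big(\|q\|^2+\|\bpsi\|^2\big)+2\nu\|\epsilon(\bpsi)\|^2+\xi^{-1}\|\Delta z\|_\Omega^2\ge c\|\Psi\|_X^2 .
\end{equation}

For each fixed $\Psi\in X_0$, the functional $B(\cdot,\Psi)$ is bounded on $X$, because no derivative falls on $p$. Hence there is a linear map $K:X_0\to X$ with
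\[
B(\Phi,\Psi)=(\Phi,K\Psi)_X\quad\text{for all }\Phi\in X,\ \Psi\in X_0.
\]
By \eqref{coercive}, $\|K\Psi\|_X\ge c\|\Psi\|_X$. Since $|\ell(\Psi)|\le C\|\Psi\|_X$, the assignment $K\Psi\mapsto\ell(\Psi)$ is a well defined, bounded, antilinear functional on $K(X_0)$. The Riesz theorem, applied in the closure of $K(X_0)$, provides $\Phi\in X$ with $(\Phi,K\Psi)_X=\ell(\Psi)$ for all $\Psi\in X_0$. This is \eqref{var}.

Thus $\xi I-\cA$ is onto. By \eqref{diss} and (F3), $\cA-\omega I$ generates a $C_0$-semigroup of contractions, and multiplication by $e^{\omega t}$ gives Theorem \ref{main}. \qed

\begin{proof}[Proof of Lemma \ref{energy}]
By \eqref{diss} and (F2), $\|\bu\|_{\mathbf H^1(\cO)}$ is bounded by a multiple of the graph norm of $\by\in D(\cA)$. For $\by_0\in D(\cA)$ we therefore have $\bu\in C([0,\infty);\mathbf H^1(\cO))$, and the balance follows by integrating the equality in \eqref{diss}. For $\by_0\in\cH$, approximate by data in $D(\cA)$. The solutions converge in $C([0,t];\cH)$. The balance for their differences, with (F2), shows that the velocities converge in $L^2(0,t;\mathbf H^1(\cO))$. We may then pass to the limit in each term.
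\end{proof}

\section{Appendix}

We extend \eqref{green} to the pressures that occur in $D(\cA)$.

\begin{lemma}\label{rough}
Let $\cO\subset\mathbb R^3$ be a bounded, convex domain, and let $\bU$ satisfy \eqref{U}. If $p\in L^2(\cO)$ and $\bU\cdot\nabla p\in L^2(\cO)$, then \eqref{green} holds with $f=p$.
\end{lemma}

\begin{proof}
Fix a real $\rho\in\cD(\cO)$ with $\int\rho=1$, extended by zero, and let $0<\delta\le\frac12$. For $\bx,\bzeta\in\cO$, the point $\bx'=(1-\delta)\bx+\delta\bzeta$ lies in $\cO$ by convexity. Set
\[
p_\delta(\bx)=\int_\cO p(\bx')\rho(\bzeta)\,d\bzeta=\int_\cO p(\bx')\kappa(\bx,\bx')\,d\bx',
\qquad
\kappa(\bx,\bx')=\delta^{-3}\rho\Big(\frac{\bx'-(1-\delta)\bx}{\delta}\Big).
\]
The second expression shows that $p_\delta\in C^\infty(\overline\cO)$. For any $f\in L^2(\cO)$, Minkowski's inequality and a change of variables in $\bx$ give
\begin{equation}\label{mink}
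\Big\|\int_\cO|f((1-\delta)\,\cdot+\delta\bzeta)|\,d\bzeta\Big\|\le|\cO|(1-\delta)^{-3/2}\|f\|\le3|\cO|\,\|f\|.
\end{equation}
So the maps $f\mapsto f_\delta$ are uniformly bounded on $L^2(\cO)$. As $f_\delta\to f$ uniformly for $f\in C(\overline\cO)$, it follows that $p_\delta\to p$ in $L^2(\cO)$ when $\delta\to0$.

Next, $m=\dv(p\bU)=\bU\cdot\nabla p+p\dv\bU$ belongs to $L^2(\cO)$. For $\bx\in\cO$ we have $\kappa(\bx,\cdot)\in\cD(\cO)$, and so
\[
\int_\cO m(\bx')\kappa\,d\bx'=-\int_\cO p(\bx')\,\bU(\bx')\cdot\nabla_{\bx'}\kappa\,d\bx'.
\]
Together with $\nabla_\bx\kappa=-(1-\delta)\nabla_{\bx'}\kappa$, this yields
\begin{align*}
\frac{\bU(\bx)\cdot\nabla p_\delta(\bx)}{1-\delta}
&=-\int_\cO p(\bx')\,\bU(\bx)\cdot\nabla_{\bx'}\kappa\,d\bx'\\
&=\int_\cO\Big[m(\bx')\rho(\bzeta)+p(\bx')\,\frac{\bU(\bx')-\bU(\bx)}{\delta}\cdot\nabla\rho(\bzeta)\Big]\,d\bzeta .
\end{align*}
Since $\bx'-\bx=\delta(\bzeta-\bx)$, the difference quotient is bounded by $\operatorname{Lip}(\bU)\operatorname{diam}(\cO)$. By \eqref{mink}, $\bU\cdot\nabla p_\delta$ is therefore bounded in $L^2(\cO)$, uniformly in $\delta$. It converges to $\bU\cdot\nabla p$ in $\cD'(\cO)$, because $p_\delta\to p$ in $L^2(\cO)$. Hence it converges weakly in $L^2(\cO)$.

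Finally, \eqref{green} holds for the smooth function $p_\delta$. Its left side pairs a weakly convergent family with a strongly convergent one, so we may let $\delta\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACE} Arendt, W., Chalendar, I. and Eymard, R., 2023. Lions' representation theorem and applications. \emph{Journal of Mathematical Analysis and Applications}, 522.

\bibitem{AE} Avalos, G. and Egging, P., 2022. An inf-sup approach to semigroup wellposedness for a compressible flow--incompressible fluid interactive PDE system. arXiv:2210.12895.

\bibitem{AGKL} Avalos, G., Geredeli, P.G., Kunwar, H. and Lee, H., 2025. A novel approach to study the wellposedness of the 3D fluid-2D plate interaction PDE system. arXiv:2509.03431.

\bibitem{AGW} Avalos, G., Geredeli, P.G. and Webster, J.T., 2017. Semigroup well-posedness of a linearized, compressible fluid with an elastic boundary. arXiv:1703.10855.

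\bibitem{AGW2} Avalos, G., Geredeli, P.G. and Webster, J.T., 2018. A linearized viscous, compressible flow-plate interaction with non-dissipative coupling. arXiv:1808.05485.

\bibitem{dV} Beir\~ao da Veiga, H., 1987. Stationary motions and incompressible limit for compressible viscous fluids. \emph{Houston Journal of Mathematics}, 13(4), pp.527--544.

\bibitem{BL} Blouza, A. and Le Dret, H., 2001. An up-to-the-boundary version of Friedrichs's lemma and applications to the linear Koiter shell model. \emph{SIAM Journal on Mathematical Analysis}, 33(4), pp.877--895.

\bibitem{Chu} Chueshov, I., 2014. Dynamics of a nonlinear elastic plate interacting with a linearized compressible viscous fluid. \emph{Nonlinear Analysis}, 95, pp.650--665.

\bibitem{EG} Ern, A. and Guermond, J.-L., 2015. Mollification in strongly Lipschitz domains with application to continuous and discrete De Rham complex. arXiv:1509.01325.

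\bibitem{F} Friedrichs, K.O., 1944. The identity of weak and strong extensions of differential operators. \emph{Transactions of the American Mathematical Society}, 55, pp.132--151.

\bibitem{G} Geredeli, P.G., 2020. Bounded semigroup wellposedness for a linearized compressible flow structure PDE interaction with material derivative. arXiv:2006.08725.

\bibitem{GS} Girault, V. and Scott, L.R., 1999. Analysis of a two-dimensional grade-two fluid model with a tangential boundary condition. \emph{Journal de Math\'ematiques Pures et Appliqu\'ees}, 78(10), pp.981--1011.

\bibitem{Lions} Lions, J.-L., 1961. \emph{\'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites}. Springer.

\bibitem{Mc} McLean, W., 2000. \emph{Strongly Elliptic Systems and Boundary Integral Equations}. Cambridge University Press.

\bibitem{Nitsche} Nitsche, J.A., 1981. On Korn's second inequality. \emph{RAIRO Analyse Num\'erique}, 15(3), pp.237--248.

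\bibitem{NNP} Novo, S., Novotn\'y, A. and Pokorn\'y, M., 2001. Some notes to the transport equation and to the Green formula. \emph{Rendiconti del Seminario Matematico della Universit\`a di Padova}, 106, pp.65--76.

\bibitem{Pazy} Pazy, A., 1983. \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}. Springer.

\end{thebibliography}
\end{document}
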